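\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newcommand\CC{\mathbb{C}}
\newcommand\Dd{\mathcal D}
\newcommand\Ff{\mathcal F}
\newcommand\go{G^{(0)}}
\newcommand\supp{\operatorname{supp}}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Pure infiniteness of groupoid $C^*$-algebras]{A short proof of the pure infiniteness criterion for \'etale groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Brown, Clark and Sierakowski proved that pure infiniteness of the reduced $C^*$-algebra of a minimal, topologically principal, Hausdorff \'etale groupoid can be tested on the positive functions on the unit space. We prove their theorem directly from the definitions. One operator inequality replaces the conditional expectation, the norm approximation lemmas and the theory of properly infinite elements, and it yields simplicity along the way. We then recover the criteria for ample groupoids.
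\end{abstract}

\maketitle

\section{Introduction}

The class of purely infinite simple $C^*$-algebras goes back to Cuntz \cite{cuntz77,cuntz81}. Since the classification theorem of Kirchberg and Phillips \cite{Kirchberg,Phil00}, much work has gone into recognising its members among algebras built from dynamics. Laca and Spielberg treat boundary actions in \cite{LS}, and Anantharaman-Delaroche treats locally contracting groupoids in \cite[Proposition~2.4]{A-D97}. R{\o}rdam and Sierakowski show that, for suitable crossed products, it is enough to test the positive elements of the coefficient algebra \cite[Theorem~3.3]{RS12}. Our subject is the corresponding test for groupoids, \cite[Theorem~3.3]{BCS}.

\begin{theorem}[Brown--Clark--Sierakowski]
\label{thm:intro}
For a minimal, topologically principal, locally compact, Hausdorff, \'etale groupoid $G$, the following are equivalent.
\begin{enumerate}
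\item The algebra $C^*_r(G)$ is purely infinite.
\item Each nonzero $h\in C_0(\go)^+$ is infinite in $C^*_r(G)$.
\end{enumerate}
\end{theorem}

The proof in \cite{BCS} starts from the faithful conditional expectation $E$ onto $C_0(\go)$. Given a nonzero positive $a$, it finds a function $f$ for which $faf$ is close to $fE(a)f$ and the latter has nearly the norm of $E(a)$. A perturbation lemma of Kirchberg and R{\o}rdam \cite[Lemma~2.2]{KR-infty} turns these estimates into a Cuntz subequivalence. The proof ends by combining Renault's simplicity theorem \cite[Proposition~II.4.6]{Renault} with three results on properly infinite elements \cite[Lemma~3.8, Proposition~3.14 and Theorem~4.16]{KR}. B\"onicke and Li \cite{BL} reuse the subequivalence from \cite{BCS} for non-minimal ample groupoids. Kwa\'sniewski and Meyer \cite[Theorems~5.28 and~7.26]{KM} prove a much more general criterion by way of aperiodic inclusions and generalised expectations.

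The proof given here uses none of these tools. We do not try to approximate $faf$ by a function. We only bound it from below:
\[
f^2\leq t\,faf\qquad\text{for some nonzero } f\in C_c(\go)^+\text{ and some } t>0.
\]
An inequality of this kind implies Cuntz subequivalence at once, and it is preserved by conjugation and addition. Moving it around the unit space therefore bounds a dense set of positive elements by sums of conjugates of $a$. This gives simplicity, and Theorem~\ref{thm:intro} then follows from the definition of an infinite element. Beyond the construction of $C^*_r(G)$, we assume only elementary $C^*$-algebra theory.

Several ingredients are borrowed. Cutting a compactly supported function down to the unit space is the standard use of topological principality; see \cite{Renault} and \cite[Lemma~2.3]{A-D97}. Covering a compact set by translates of an open set is the standard use of minimality. When $f$ is a projection, our inequality says that $faf$ is invertible in a corner, an idea that goes back to \cite{cuntz77}. Iterating the relation $h\oplus b\precsim h$ is the mechanism behind \cite[Proposition~3.14]{KR}. Our contribution is to observe that the inequality needs no projections and that the whole theorem can be read off from it.

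In Section~\ref{sec:prelim} we fix notation. In Section~\ref{sec:main} we prove Theorem~\ref{thm:intro}. In Section~\ref{sec:ample} we show that it suffices to test functions supported near one unit, and we apply this to ample groupoids.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Groupoids}
Throughout, $G$ is a nonempty, locally compact, Hausdorff, \'etale groupoid with range and source maps $r,s\colon G\to\go$. No countability assumption is made. The unit space $\go$ is clopen in $G$, and $G$ is covered by \emph{open bisections}, that is, open sets on which $r$ and $s$ are injective. For $u\in\go$, write $Gu=s\inv(u)$ and $uGu=r\inv(u)\cap s\inv(u)$. We call $G$ \emph{minimal} if every orbit $r(Gu)$ is dense in $\go$, and \emph{topologically principal} if the units $u$ with $uGu=\{u\}$ are dense in $\go$.

\subsection{Groupoid $C^*$-algebras}
The operations on $C_c(G)$ and its regular representations $\pi_u$ on $\ell^2(Gu)$ are given by
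\begin{gather*}
(cd)(\gamma)=\sum_{\alpha\beta=\gamma}c(\alpha)d(\beta),\qquad
c^*(\gamma)=\overline{c(\gamma\inv)},\\
\pi_u(c)\delta_\gamma=\sum_{s(\eta)=r(\gamma)}c(\eta)\delta_{\eta\gamma}.
\end{gather*}
Completing in the norm $\sup_u\|\pi_u(\cdot)\|$ gives $C^*_r(G)$. For $c\in C_c(G)$ and $f\in C_c(\go)$, these formulas give
\begin{gather}
\langle\pi_u(c)\delta_\gamma,\delta_\gamma\rangle=c(r(\gamma)),\label{eq:diag}\\
(fc)(\gamma)=f(r(\gamma))c(\gamma),\qquad (cf)(\gamma)=c(\gamma)f(s(\gamma)).\label{eq:module}
\end{gather}
Each $\pi_u(f)$ is diagonal, with entries $f(r(\gamma))$. So $C_0(\go)$, with its usual norm and pointwise order, is a $C^*$-subalgebra of $C^*_r(G)$. If $v\in C_c(G)$ is supported in an open bisection $B$, then $v^*fv$ lies in $C_c(\go)$, vanishes off $s(B)$, and satisfies
\begin{equation}
\label{eq:move}
(v^*fv)(s(\gamma))=f(r(\gamma))\,|v(\gamma)|^2\qquad\text{for }\gamma\in B.
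\end{equation}

\subsection{Purely infinite $C^*$-algebras}
Let $A$ be a $C^*$-algebra. For $a\in M_n(A)^+$ and $b\in M_m(A)^+$, write $a\precsim b$ if $a$ lies in the closure of $\{z^*bz: z\in M_{m,n}(A)\}$. The set of $a$ with $a\precsim b$ is thus closed and stable under $a\mapsto y^*ay$, so $\precsim$ is transitive. Block diagonal matrices show that $\precsim$ respects direct sums. We write $b^{\oplus n}$ for the direct sum of $n$ copies of $b$.

We use the definitions of \cite{KR}. An element $h\in A^+$ is \emph{infinite} if $h\oplus b\precsim h$ for some nonzero $b\in A^+$. For projections this is the usual notion. The algebra $A$ is \emph{purely infinite} if it has no characters and, for $a,d\in A^+$, the relation $d\precsim a$ holds exactly when $d$ lies in the closed ideal generated by $a$. For simple $A$, the second condition says that
\begin{equation}
\label{eq:pi}
d\precsim a\qquad\text{for all } a,d\in A^+\text{ with }a\neq0.
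\end{equation}

We need one standard fact, whose proof we include.

\begin{lem}
\label{lem:order}
Let $a,d\in A^+$. If $d\leq a$, then $d\precsim a$. More generally, if $d\leq\sum_{i=1}^n z_i^*az_i$ with $z_i\in A$, then $d\precsim a^{\oplus n}$.
\end{lem}

\begin{proof}
Suppose $d\leq a$. For $\epsilon>0$, put $z=(a+\epsilon)^{-1/2}d^{1/2}\in A$. Then $zz^*\leq1$ and $d-z^*az=\epsilon z^*z$, so $\|d-z^*az\|\leq\epsilon$. For the second statement, note that the sum is $z^*a^{\oplus n}z$, where $z$ is the column with entries $z_i$.
\end{proof}

\section{Infinite elements of $C_0(\go)$ and pure infiniteness}
\label{sec:main}

From now on $A=C^*_r(G)$. We prove two lemmas, one for each hypothesis on $G$. The first is the inequality from the introduction.

\begin{lem}
\label{lem:cut}
Suppose $G$ is topologically principal, and let $a\in A^+$ be nonzero. Then $f^2\leq t\,faf$ for some nonzero $f\in C_c(\go)^+$ and some $t>0$. In particular, $f^2\precsim a$.
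\end{lem}

\begin{proof}
Some $\pi_w(a)$ is a nonzero positive operator, and so has a nonzero diagonal entry. After rescaling $a$, we may assume that $\langle\pi_w(a)\delta_\gamma,\delta_\gamma\rangle=3$ for some $\gamma\in Gw$. Choose a self-adjoint $c\in C_c(G)$ with $\|a-c\|<1$. By \eqref{eq:diag}, the open set
\[
U=\{u\in\go: c(u)>2\}
\]
contains $r(\gamma)$. Hence it contains a unit $u$ with $uGu=\{u\}$.

The compact set $\{(r(\eta),s(\eta)):\eta\in\supp(c)\setminus\go\}$ misses $(u,u)$, so it misses $V\times V$ for some open neighbourhood $V\subseteq U$ of $u$. Take any nonzero $f\in C_c(\go)^+$ supported in $V$. By \eqref{eq:module}, the function $fcf$ vanishes off $\go$ and is at least $2f^2$ on $\go$. Since $a\geq c-1$ in the unitisation,
\[
faf\geq fcf-f^2\geq f^2.
\]
The last assertion follows from Lemma~\ref{lem:order}.
\end{proof}

The second lemma spreads this inequality over the unit space. Note that the elements $x^*x$ with $x\in C_c(G)$ are dense in $A^+$.

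\begin{lem}
\label{lem:spread}
Suppose $G$ is topologically principal and minimal, and let $b\in A^+$ be nonzero. For each $x\in C_c(G)$ there are $z_1,\dots,z_n\in A$ with
\[
x^*x\leq\sum_{i=1}^n z_i^*bz_i.
\]
In particular, $A$ is simple.
\end{lem}

\begin{proof}
Lemma~\ref{lem:cut} gives a nonzero $f\in C_c(\go)^+$ and $t>0$ with $f^2\leq t\,fbf$. Given $w\in\go$, minimality provides $\gamma\in Gw$ with $f(r(\gamma))>0$. Choose $v\in C_c(G)$ supported in an open bisection, with $v(\gamma)\neq0$. By \eqref{eq:move},
\begin{equation}
\label{eq:local}
v^*f^2v\in C_c(\go)^+\qquad\text{and}\qquad (v^*f^2v)(w)>0.
\end{equation}
By compactness and rescaling, some finite sum $k=\sum_i v_i^*f^2v_i$ of such functions is at least $1$ on $r(\supp(x))$. The function $e=\min(k,1)$ satisfies $ex=x$ by \eqref{eq:module}, so
\[
x^*x=x^*ex\leq x^*kx\leq t\sum_i(fv_ix)^*\,b\,(fv_ix).
\]
Take $z_i=t^{1/2}fv_ix$. Closed ideals are hereditary, so a closed ideal containing $b$ contains every $x^*x$ and therefore equals $A$.
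\end{proof}

The theorem now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Lemma~\ref{lem:spread}, $A$ is simple.

(2)$\Rightarrow$(1): Let $a\in A^+$ be nonzero. Lemma~\ref{lem:cut} gives a nonzero $h\in C_0(\go)^+$ with $h\precsim a$. By (2), there is a nonzero $b\in A^+$ with $h\oplus b\precsim h$, and by induction $h\oplus b^{\oplus n}\precsim h$ for all $n$. For each $x\in C_c(G)$, Lemmas~\ref{lem:spread} and~\ref{lem:order} give an $n$ such that
\[
x^*x\precsim b^{\oplus n}\precsim h\oplus b^{\oplus n}\precsim h\precsim a.
\]
Taking limits proves \eqref{eq:pi}. If the simple algebra $A$ had a character, it would be $\CC$. But $\CC$ has no infinite elements, since $\precsim$ cannot raise the rank of a scalar matrix. So $A$ is purely infinite.

(1)$\Rightarrow$(2): The unit space has at least two points, for otherwise $G$ would be the trivial group and $A=\CC$ would have a character. Choose nonzero $p,q\in C_c(\go)^+$ with $pq=0$. Conjugating $p+q$ by the row $(p\ \ q)$ gives $p^3\oplus q^3$. So for each nonzero $h\in A^+$, two applications of \eqref{eq:pi} give
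\[
h\oplus q^3\precsim p^3\oplus q^3\precsim p+q\precsim h.\qedhere
\]
\end{proof}

\section{An application: ample groupoids}
\label{sec:ample}

The same argument shows that only the functions supported near one unit need to be tested.

\begin{prop}
\label{prop:local}
Suppose $G$ is topologically principal and minimal, and fix $w\in\go$. Let $\Ff$ be a set of nonzero elements of $C_0(\go)^+$ such that each neighbourhood of $w$ contains the support of some member of $\Ff$. Then $A$ is purely infinite if and only if all members of $\Ff$ are infinite in $A$.
\end{prop}

\begin{proof}
Necessity follows from Theorem~\ref{thm:intro}. For sufficiency, observe that the proof of (2)$\Rightarrow$(1) used (2) only to find, for each nonzero $a\in A^+$, an infinite $h$ with $h\precsim a$. Given $a$, take $f$ from Lemma~\ref{lem:cut} and $v$ as in \eqref{eq:local}. Then $g=v^*f^2v$ satisfies $g\precsim a$ and $g(w)>0$. Choose $h\in\Ff$ supported in $\{u: g(u)>g(w)/2\}$. A multiple of $g$ dominates $h$, so $h\precsim g\precsim a$ by Lemma~\ref{lem:order}.
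\end{proof}

Recall that $G$ is \emph{ample} if the compact open bisections form a basis for its topology. Taking $\Ff$ to consist of characteristic functions gives \cite[Corollary~4.2]{BCS}, without second countability. It also gives \cite[Theorem~4.1]{BCS}, because a basis contains a neighbourhood basis at each point.

\begin{cor}
Suppose $G$ is ample, topologically principal and minimal. Let $\Dd$ be a neighbourhood basis at some point of $\go$, consisting of compact open subsets of $\go$. Then $C^*_r(G)$ is purely infinite if and only if the projection $\chi_U$ is infinite in $C^*_r(G)$ for each $U\in\Dd$.\qed
\end{cor}

\begin{rmk}
The family $\Ff$ in Proposition~\ref{prop:local} cannot in general be replaced by a single function. Keuppens and Mart\'inez \cite[Theorem~A]{KeM} construct a minimal, topologically principal, Hausdorff \'etale groupoid with compact unit space such that $1\in C^*_r(G)$ is infinite, while $C^*_r(G)$ also contains a nonzero finite projection.
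\end{rmk}

\end{document}
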